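\documentclass[12pt,notitlepage]{article}
\usepackage{amsthm,amsmath,amssymb,mathpazo,natbib}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Lyap}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Equilibria and a dynamic auction for multilateral collaboration:\\ the exact preference condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Agents with transferable utilities sign multilateral contracts in an arbitrary network. We determine all preference domains on which a competitive equilibrium always exists. A domain has this property if and only if its cross-price effects contain no twisted cycle, a closed chain along which a change in one contract ends up calling for its own reversal. When contracts are simply signed or not signed, the same condition characterizes the existence of stable outcomes, and a single dynamic auction finds one on every such domain. Trading networks have exactly four maximal domains: full substitutes, gross complements, and two others.
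\end{abstract}

\section{Introduction}

Markets for indivisible contracts need not have equilibria, so a designer who wants an auction to end at one must first restrict preferences. Two restrictions are known to work in every network. One is substitutability (\citealp{KC82}; \citealp{HKNOW13}). The other is complementarity (\citealp{RY20}; henceforth, RY). Each comes with its own existence proof and its own auctions. \cite{H24} designed an auction for the second and pointed to other forms of complementarity as a next step. This raises a prior question: which patterns of substitutes and complements leave an equilibrium to be found?

This paper gives a complete answer. A contract may have any number of signatories, each in a specified role, and any finite set of possible terms. A valuation \emph{links} two contracts if, at some prices, a change in the agent's choice in one is tied to a change in her choice in the other. Links can be chained from agent to agent through shared contracts. A chain that returns to its starting point with the initial change reversed is a \emph{twisted cycle}. Our main result, Theorem \ref{thm_main}, says that a domain of valuations guarantees a competitive equilibrium in all networks if and only if it has no twisted cycle. The test involves only pairs of contracts and one agent at a time. Its proof uses no previous existence theorem, and treats substitutes and complements by the same argument.

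We draw three consequences for binary contracts, which are either signed or not. First, we list all maximal domains (Proposition \ref{prop_max}). If roles are interchangeable, as in the model of \cite{H24}, gross complementarity is the only one. If contracts have $k$ distinguishable roles, there are $1+k(k+1)/2$. In particular, trading networks have four. Two of them are, to our knowledge, new, and they allow arbitrary interactions on one side of an agent's trades. Second, a domain guarantees a stable outcome exactly when it guarantees an equilibrium (Theorem \ref{thm_stable}). Third, one dynamic auction finds an equilibrium on all of these domains (Theorem \ref{thm_auction}). The auctioneer does not need to know which domain she faces. We also extend the existence result to income effects (Proposition \ref{prop_income}).

Two limits should be kept in mind. The characterization concerns domains, so a particular market with a twisted cycle may still have an equilibrium. And, like \cite{H24}, we exclude externalities and assume truthful reports in the auction.

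\subsection{Related literature}

\cite{GS99} and \cite{HKNOW13} showed that substitutability cannot be weakened once the domain contains certain simple substitutable agents. We do not presuppose such agents, and therefore find all maximal domains. \cite{HK15} studied multilateral ventures with divisible participation. \cite{WW03} proved existence in supply chains that are polytrees or in which each producer has at most one input; their results foreshadow our two new domains.

For exchange economies, \cite{DKM01} and \cite{BK19} identified unimodularity as the condition for existence, and we borrow their practice of studying the directions in which demand changes. The closest work is \cite{JT25}, who characterize existence by the consistency of substitution and complementarity, and show that bundles of goods, not only single goods, must be compared. These conditions cover economies in which arbitrarily many agents compete for the same good. They do not explain the theorem of RY: a supermodular valuation can have the demand directions $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$, whose determinant is $2$. In a contract network each contract has a fixed list of signatories, and we show that pairs of contracts then suffice.

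An equilibrium exists when a linear relaxation of welfare maximization is exact (\citealp{BM97}). \cite{KTZ15} characterized exactness for valued constraint problems in which a variable may enter arbitrarily many constraints, a freedom that excludes the substitutes domain. Our use of a graph on ordered pairs of terms follows \cite{KZ13}. Cycles with inconsistent signs are also a familiar obstruction in pairwise graphical models; see \cite{W16}.

Dynamic auctions were designed for unit demands by \cite{DGS86}, for substitutes by \cite{GS00} and \cite{A06}, for two complementary groups of substitutes by \cite{SY09}, and for unimodular demand types by \cite{FY25}. We use the Lyapunov function of \cite{A06}, as adapted to multilateral contracts by \cite{H24}. Our treatment of income effects uses the duality of \cite{BJKT23}.

\subsection{Following a change around the network}\label{Sec_illu}

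Suppose each pair among Ana, Bob and Carol can sign one contract. At some prices, Ana wants both of her contracts or neither, so does Bob, and Carol wants exactly one of hers. If the contract between Carol and Ana is signed, Ana wants to sign with Bob. Then Bob wants to sign with Carol, and Carol wants to drop the contract with Ana. Starting with that contract unsigned leads to the opposite contradiction. This is a twisted cycle. The market would clear on average if each agent tossed a coin, and this turns out to exclude an equilibrium at all other prices as well.

With many agents and intricate valuations, one might expect other obstructions. We show that there are none. The proof starts with agents who choose independently and makes them agree with their contracts one signature at a time. At each stage, either a price enforces the new agreement or we can trace a twisted cycle.

The remainder of the paper proceeds as follows. Section \ref{Sec_M} sets up the model. Section \ref{Sec_analysis} states the characterization and its consequences. Section \ref{Sec_auction} presents the auction. The Appendix contains the proofs not given in the text.

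\section{Model}\label{Sec_M}

\subsection{Multilateral cooperation}

A \textbf{contract type} $\theta$ consists of a finite set of at least two \textbf{roles} and a finite set $X_\theta$ of \textbf{terms}. The term $0\in X_\theta$ means that the contract is not signed. The type is \textbf{binary} if $X_\theta=\{0,1\}$. A pair $(\theta,r)$, where $r$ is a role of $\theta$, is a \textbf{position}.

An agent has finitely many \textbf{slots}, one for each contract she could sign. Each slot $s$ has a position $(\theta,r)$, and we write $X_s=X_\theta$. A \textbf{bundle} $x$ assigns a term $x_s\in X_s$ to each of her slots. A \textbf{valuation} is a set of slots together with a real-valued function $v$ on bundles. A function is \textbf{additive} if it has the form $\sum_s g_s(x_s)$.

A \textbf{market} consists of a finite set $I$ of agents, with valuations $v_i$ on disjoint slot sets $S_i$, and a partition $C$ of $S=\bigcup_iS_i$ into \textbf{contracts}. Each contract $c$ has a type and contains exactly one slot for each role of that type; these slots belong to different agents. We write $X_c$ for its terms and $c(s)$ for the contract containing $s$. An \textbf{allocation} $z\in\prod_cX_c$ gives agent $i$ the bundle $z^i=(z_{c(s)})_{s\in S_i}$. It is \textbf{efficient} if it attains
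\[
W=\max_z\sum_{i\in I}v_i(z^i).
\]
The primitive contracts of RY and \cite{H24} are binary contracts. A trading network has one binary type, whose roles are buyer and seller.

\subsection{Competitive equilibria}

A price vector $p$ specifies a function $p_s:X_s\to\mathbb R$ with $p_s(0)=0$ for each slot. It is \textbf{balanced} if $\sum_{s\in c}p_s(\alpha)=0$ for all $c\in C$ and $\alpha\in X_c$. Agent $i$ pays $p(x)=\sum_{s\in S_i}p_s(x_s)$ for the bundle $x$. Let $V_i(p)=\max_x\{v_i(x)-p(x)\}$, let $D_i(p)$ be the set of maximizers, and let $\Lyap(p)=\sum_iV_i(p)$ be the Lyapunov function.

\begin{definition}
An allocation $z$ and a balanced price vector $p$ form a \textbf{competitive equilibrium} if $z^i\in D_i(p)$ for every $i\in I$.
\end{definition}

For every allocation $z$ and balanced $p$,
\[
\Lyap(p)-\sum_iv_i(z^i)=\sum_i\bigl[V_i(p)-(v_i(z^i)-p(z^i))\bigr],
\]
and each bracket is nonnegative. This gives the following standard fact.

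\begin{lemma}\label{lma_dual}
Every balanced $p$ satisfies $\Lyap(p)\ge W$. The pair $(z,p)$ is a competitive equilibrium if and only if $z$ is efficient and $\Lyap(p)=W$.
\end{lemma}

A \textbf{domain} $\mathcal V$ is any set of valuations. A market is \textbf{drawn from} $\mathcal V$ if each agent's valuation is either additive or a copy of a member of $\mathcal V$ plus an additive function.\footnote{A domain thus restricts how contracts interact, but not their stand-alone values. The same convention is used by \cite{JT25}.} The domain \textbf{guarantees equilibrium} if every market drawn from it has a competitive equilibrium.

\subsection{Links and twisted cycles}

A \textbf{switch} $\sigma$ is a position together with an ordered pair $\alpha\to\beta$ of distinct terms of its type. Its \textbf{reverse} $\bar\sigma$ has the same position and the pair $\beta\to\alpha$. Two switches are \textbf{partners} if they have the same type and the same ordered pair of terms, but different roles.

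\begin{definition}\label{def_link}
A valuation \textbf{links} $\sigma$ to $\tau$ if, at some prices, exactly two bundles $x$ and $y$ are demanded, and there are distinct slots $s$ and $t$ such that $x_s\to y_s$ at $s$ is the switch $\sigma$ and $x_t\to y_t$ at $t$ is the switch $\tau$.
\end{definition}

A link is a gross cross-price effect: a small change in the prices at $s$ that induces $\sigma$ also induces $\tau$. A valuation that links $\sigma$ to $\tau$ also links $\tau$ to $\sigma$ and $\bar\sigma$ to $\bar\tau$. Adding an additive function does not change the links, and additive valuations have none.

\begin{definition}\label{def_twist}
A \textbf{twisted cycle} of $\mathcal V$ is a sequence $(\sigma_1,\tau_1),\dots,(\sigma_n,\tau_n)$, $n\ge1$, such that
\begin{description}
\item[(i)] for each $j$, some valuation in $\mathcal V$ links $\sigma_j$ to $\tau_j$;
\item[(ii)] $\tau_j$ is a partner of $\sigma_{j+1}$ for $j<n$, and $\tau_n$ is a partner of $\bar\sigma_1$.
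\end{description}
A market is \textbf{untwisted} if its agents' valuations have no twisted cycle when each contract is regarded as a separate type.
\end{definition}

If $\mathcal V$ has no twisted cycle, every market drawn from it is untwisted. For a finite domain, the links can be listed by solving a linear program for each pair of bundles of each valuation, and the search for a twisted cycle is a reachability problem.

For binary contracts, call a link \textbf{positive} if its two switches go in the same direction, and \textbf{negative} otherwise. These are complementarity and substitutability. A \textbf{closed chain} is a cyclic sequence of links in which each link ends, and the next begins, in different roles of the same type. A twisted cycle is then a closed chain with an odd number of negative links.

\section{Demand analysis}\label{Sec_analysis}

\subsection{Domains that guarantee equilibrium}\label{Sec_exist}

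\begin{theorem}\label{thm_main}
A domain guarantees equilibrium if and only if it has no twisted cycle. Moreover, every untwisted market has a competitive equilibrium, and has one with integer prices if valuations take integer values.
\end{theorem}

The substance of the theorem is its second sentence, which is proved in Section \ref{App_main}. Here we show that a twisted cycle yields a market without an equilibrium.

Follow the cycle by its reverse and then by itself again. The result is a twisted cycle with $n\ge3$ links. For the $j$th link, take the valuation, prices, bundles $x^j,y^j$ and slots $s_j,t_j$ of Definition \ref{def_link}. Give \emph{ring agent} $j$ this valuation minus these prices, so that $D_j(0)=\{x^j,y^j\}$. Put $t_j$ and $s_{j+1}$ in a common \emph{ring contract}, with $s_{n+1}=s_1$, and put each remaining slot in a contract of its own. Fill all vacant roles with new agents who have one slot and the zero valuation. We call this the \textbf{ring market}.

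Let each ring agent choose $x^j$ or $y^j$ with equal probability. The two ring agents in a ring contract then have the same distribution over its terms. Give every other agent the distribution of a ring agent in her contract. At any balanced $p$ the expected payments sum to zero, so $\Lyap(p)\ge\Lyap(0)$. If an equilibrium existed, Lemma \ref{lma_dual} would give $W\ge\Lyap(0)$, and some allocation would assign $x^j$ or $y^j$ to each ring agent. But if agent $1$ receives $x^1$, then agent $2$ receives $x^2$, and so on, and the last ring contract forces agent $1$ to receive $y^1$. The case of $y^1$ is symmetric. Hence there is no equilibrium.

\subsection{The maximal domains}

Suppose there is a single contract type, which is binary and has $k\ge2$ roles. An $rr'$-link is a link between the roles $r$ and $r'$. Consider the following domains.
\begin{description}
\item[Complements, $\mathcal C$:] all valuations whose links are positive.
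\item[Substitutes, $\mathcal S_{\{r,r'\}}$, for $r\ne r'$:] all valuations that have only negative $rr$-links, negative $r'r'$-links, and positive $rr'$-links.
\item[One-sided interactions, $\mathcal O_r$:] all valuations that have only $rr$-links, of either sign, and positive links between $r$ and other roles.
\end{description}

\begin{proposition}\label{prop_max}
A domain guarantees equilibrium if and only if it is contained in one of these $1+k(k+1)/2$ domains. None of them is contained in another.
\end{proposition}

The domain $\mathcal C$ consists of the supermodular valuations, that is, of gross complements.\footnote{The demand set of a supermodular valuation is a lattice, so if it has two elements they are nested. Conversely, a valuation that is not supermodular is strictly submodular on some pair of slots when the others are fixed. Fixing the others by extreme prices and applying Lemma \ref{lma_expose} gives a negative link.} Suppose roles are interchangeable, in the sense that the domain is closed under reassigning roles to slots. Then any negative link can be placed between two different roles, where it is a twisted cycle by itself. So in that case the assumption of RY and \cite{H24} is necessary as well as sufficient.

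In a trading network, $\mathcal S_{\{\text{buyer},\text{seller}\}}$ is full substitutability (\citealp{HKNOW13,HKNOW19}). The two remaining domains are of a different kind. In $\mathcal O_{\text{seller}}$, no two purchases are linked, purchases can only complement sales, and links between sales are unrestricted.

\begin{example}
A producer can make any set $Z\subseteq J$ of sales, where $|J|\ge3$. She can buy a license, $a\in\{0,1\}$, which is useful once she sells anything, and extra capacity, $b\in\{0,1\}$, which is useful only at full load:
\[
v(a,b,Z)=h(Z)+a\,\ind[Z\ne\emptyset]+b\,\ind[Z=J].
\]
The function $h$ is arbitrary, except that $h(\{l\})+h(J\setminus\{l\})\ge h(\emptyset)+h(J)+1$ for one $l\in J$.

Suppose exactly two bundles are demanded, and they differ in $a$ and in some other slot. Exchanging their values of $a$ must strictly lower the sum of their values, so the bundle with $a=0$ has $Z=\emptyset$. Likewise, if they differ in $b$ and elsewhere, the bundle with $b=1$ has $Z=J$. Thus purchases are linked to sales only positively. If the bundles differ in both $a$ and $b$, they are $(0,0,\emptyset)$ and $(1,1,J)$. But then the condition on $h$ implies that $(1,0,\{l\})$ is also demanded, a contradiction. Hence $v\in\mathcal O_{\text{seller}}$.

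This valuation is never supermodular, and it is not fully substitutable if $h$ makes two sales complements. Still, every network of such producers has an equilibrium.
\end{example}

\subsection{Stable outcomes}

Let all contracts be binary, and identify allocations and bundles with sets of contracts. An \textbf{outcome} is a set $Y\subseteq C$ with balanced transfers on its contracts. It is \textbf{individually rational} if no agent gains by dropping some of her contracts. A nonempty $Z\subseteq C\setminus Y$, with balanced transfers, \textbf{blocks} the outcome if each agent who has a contract in $Z$ takes all her contracts in $Z$ in every optimal choice from $Y\cup Z$. It \textbf{weakly blocks} if she does so in some optimal choice. An outcome is \textbf{stable} if it is individually rational and not blocked. This is the notion of \cite{HKNOW13}; \cite{H24} also excludes weak blocks.

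\begin{theorem}\label{thm_stable}
Let $\mathcal V$ be a domain of valuations over binary contracts.
\begin{description}
\item[(i)] If $\mathcal V$ has no twisted cycle, every market drawn from it has a stable outcome. If the efficient allocation is unique, some stable outcome is not even weakly blocked.
\item[(ii)] If $\mathcal V$ has a twisted cycle, some market drawn from it has no stable outcome.
\end{description}
\end{theorem}

In a single market, a stable outcome can exist without an equilibrium, because blocking agents need not agree on which old contracts to drop. The theorem shows that this difference disappears at the level of domains.

\subsection{Income effects}

Return to general terms, and let agent $i$ obtain utility $U_i(x,m)$ from the bundle $x$ and the net receipt of money $m$. Assume that each $U_i(x,\cdot)$ is a continuous, strictly increasing function onto $\mathbb R$. In a competitive equilibrium, $z^i$ now maximizes $U_i(x,-p(x))$. The \textbf{Hicksian valuation} $h_i(\cdot\,;u_i)$ at the utility level $u_i$ is defined by $U_i(x,-h_i(x;u_i))=u_i$.

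\begin{proposition}\label{prop_income}
If the market with valuations $h_i(\cdot\,;u_i)$ is untwisted for every $u\in\mathbb R^I$, then a competitive equilibrium exists.
\end{proposition}

\section{The dynamic auction}\label{Sec_auction}

In this section the market is untwisted, contracts are binary, and valuations take integer values. A price vector is an element of $\mathbb R^S$. Agents report truthfully; \cite{H24} shows that stability and incentive compatibility already conflict with two agents and one contract.

\subsection{Corrective adjustments}

Fix a balanced integer price vector $p$. For a balanced vector $d\in\mathbb R^S$, let
\[
e(d)=\sum_{i\in I}\ \min_{x\in D_i(p)}\ \sum_{s\in S_i}d_sx_s .
\]
The auctioneer can compute $e$ from the reported demand sets. It is concave and positively homogeneous, and $\Lyap(p+\varepsilon d)=\Lyap(p)-\varepsilon e(d)$ for small $\varepsilon>0$.

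\begin{definition}
A balanced vector $d$ is a \textbf{corrective adjustment} at $p$ if $e(d)>0$. It is \textbf{minimal} if the support of no corrective adjustment is a proper subset of the support of $d$.
\end{definition}

The price change along a complements chain of \cite{H24} is a corrective adjustment. So is raising the prices of an overdemanded seller's contracts, as in \cite{DGS86}. In general, the auctioneer finds a minimal corrective adjustment with at most $|S|+1$ linear programs: she goes through the slots, and freezes each price whose freezing still leaves a corrective adjustment.

\subsection{Price adjustment at a non-equilibrium price vector}

Demand at $p$ describes only small price changes. The next lemma, proved in the Appendix, shows that a change of a whole unit is also available.

\begin{lemma}\label{lma_unit}
If some corrective adjustment has support in $J\subseteq S$, there is a balanced $d^*\in\{-1,0,1\}^S$ with support in $J$ such that $\Lyap(p+d^*)\le\Lyap(p)-1$.
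\end{lemma}

Minimality then lets the auctioneer identify $d^*$ without knowing the valuations.

\begin{proposition}\label{prop_sign}
The vector $p$ is a non-equilibrium price vector if and only if there is a corrective adjustment at $p$. If $d$ is a minimal one, then its vector of signs $\operatorname{sgn}d$ is balanced, and $\Lyap(p+\operatorname{sgn}d)\le\Lyap(p)-1$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm_main} and Lemma \ref{lma_dual}, the equilibrium price vectors are the balanced minimizers of $\Lyap$. Since $\Lyap$ is convex, the first statement follows.

Let $J$ be the support of $d$, and take $d^*$ from Lemma \ref{lma_unit}. Convexity gives $e(d^*)\ge\Lyap(p)-\Lyap(p+d^*)>0$. So $d^*$ is corrective, and by minimality its support is all of $J$. If $d_sd^*_s<0$ for some $s$, then $d+|d_s|d^*$ is corrective and has support in $J\setminus\{s\}$, which is impossible. Hence $d^*=\operatorname{sgn}d$.
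\end{proof}

\subsection{The formal procedure of the auction}

\noindent\textbf{A dynamic auction for untwisted markets}

\medskip
Step 0: Choose a balanced integer price vector $p(1)$, for instance zero.

Step $n$, $n\ge1$: Each agent reports $D_i(p(n))$. If there is no corrective adjustment, the auctioneer selects an allocation that gives each agent a reported bundle, and the auction ends at the prices $p(n)$. Otherwise she picks a minimal corrective adjustment $d$ and sets $p(n+1)=p(n)+\operatorname{sgn}d$.

\begin{theorem}\label{thm_auction}
In an untwisted market with binary contracts, integer valuations and truthful reports, the auction ends after at most $\Lyap(p(1))-W$ price adjustments. It ends at a competitive equilibrium, whose outcome is stable.
\end{theorem}

By Proposition \ref{prop_sign}, each adjustment lowers $\Lyap$ by at least one, and the final allocation can always be selected. The bound follows from $\Lyap\ge W$. Equilibrium outcomes are stable by the first paragraph of the proof of Theorem \ref{thm_stable}.

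Together with Theorem \ref{thm_stable}, this shows that the auction works on every domain of integer valuations over binary contracts on which any procedure could promise a stable outcome. Like that of \cite{H24}, it moves prices by units, so its length can grow with the size of the valuations. We do not know whether an equally simple rule works for contracts with more than two terms.

\section{Appendix}

\subsection{Proof of Theorem \ref{thm_main}}\label{App_main}

For a real matrix $A$, write $(\alpha,\beta)\Rightarrow(\gamma,\delta)$ if
\[
A(\alpha,\gamma)+A(\beta,\delta)>A(\alpha,\delta)+A(\beta,\gamma).
\]
This forces $\alpha\ne\beta$ and $\gamma\ne\delta$. Adding constants to rows or columns does not change these arrows.

\begin{lemma}\label{lma_expose}
Let $F$ be a real function on a subset $\Omega$ of a finite product set. Fix two coordinates $a\ne b$ whose values occur in all combinations in $\Omega$, and let
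\[
A(\alpha,\gamma)=\max\{F(\omega):\omega\in\Omega,\ \omega_a=\alpha,\ \omega_b=\gamma\}.
\]
If $(\alpha,\beta)\Rightarrow(\gamma,\delta)$, there is an additive $g$ such that $F+g$ has exactly two maximizers $\xi,\eta$ on $\Omega$, with $(\xi_a,\xi_b)=(\alpha,\gamma)$ and $(\eta_a,\eta_b)=(\beta,\delta)$.
\end{lemma}

\begin{proof}
A small additive perturbation makes all values of $F$ distinct and preserves the arrow. Next add $\lambda\ind[\omega_a=\beta]+\mu\ind[\omega_b=\delta]$, choosing $\lambda,\mu$ so that the new matrix has $A(\alpha,\gamma)=A(\beta,\delta)$ and $A(\alpha,\delta)=A(\beta,\gamma)$. The first common value exceeds the second. Finally, put large penalties on $\omega_a\notin\{\alpha,\beta\}$ and on $\omega_b\notin\{\gamma,\delta\}$.
\end{proof}

\begin{lemma}\label{lma_matrix}
Let $A$ be a real square matrix with largest diagonal entry $m$. Suppose no path of arrows leads from a pair $(\alpha,\beta)$, $\alpha\ne\beta$, to $(\beta,\alpha)$. Then there is a vector $q$, integer if $A$ is, such that
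\[
A(\alpha,\beta)-q(\alpha)+q(\beta)\le m\qquad\text{for all }\alpha,\beta.
\]
\end{lemma}

\begin{proof}
View $A$ as the arc weights of a complete directed graph with loops, and let $\mu\ge m$ be the largest mean weight of a cycle. Let $q(\alpha)$ be the largest weight, under $A-\mu$, of a possibly empty walk starting at $\alpha$. Then
\[
B(\alpha,\beta):=A(\alpha,\beta)-q(\alpha)+q(\beta)-\mu\le0 .
\]
If $\mu=m$ we are done, so suppose $\mu>m$.

The matrix $B$ has the same arrows as $A$, has a negative diagonal, and vanishes along every cycle of mean $\mu$. Take a shortest cycle of zeros of $B$ and label its vertices by $\mathbb Z/k\mathbb Z$ in order, where $k\ge2$. On these vertices, $B(i,j)=0$ only if $j=i+1$, since any other zero would close a shorter cycle. Consequently
\begin{equation}\label{eq_shift}
(i,j)\Rightarrow(i+1,j+1)\qquad\text{whenever }i\ne j.
\end{equation}
The function $h(j)=B(0,j)-B(1,j)$ on $\mathbb Z/k\mathbb Z$ satisfies $h(1)>0>h(2)$. As it is not constant, $h(j+1)>h(j)$ for some $j$. This says that $(0,1)\Rightarrow(j+1,j)$. By \eqref{eq_shift}, the path continues to $(1,0)$, a contradiction.
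\end{proof}

Now fix an untwisted market. We treat both slots and contracts as variables. A \emph{profile} $\omega$ assigns a term $\omega_a\in X_a$ to each $a\in S\cup C$. For $T\subseteq S$, let
\[
\Omega_T=\{\omega:\omega_s=\omega_{c(s)}\text{ for all }s\in T\}.
\]
Thus $\Omega_\emptyset$ contains all profiles, and $\Omega_S$ corresponds to the allocations. For an additive function $g$ of the profile, let $F_g(\omega)=\sum_iv_i(\omega_{S_i})+g(\omega)$.

For $\xi,\eta\in\Omega_T$, let $\Delta(\xi,\eta)$ be the set of variables on which they differ. A \emph{$T$-path} for $(\xi,\eta)$ is a sequence of one or more distinct elements of $\Delta(\xi,\eta)$ in which each step is
\begin{itemize}
\item a \emph{tie}, between a slot $s\in T$ and its contract $c(s)$, in either order; or
\item a \emph{link}, between two slots $s,t$ of one agent whose valuation links $\xi_s\to\eta_s$ at $s$ to $\xi_t\to\eta_t$ at $t$,
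\end{itemize}
and in which no two consecutive steps are links.

\begin{lemma}\label{lma_induct}
The following hold for every $T\subseteq S$ and every additive $g$.
\begin{description}
\item[(A)] There are functions $q_s:X_s\to\mathbb R$, $s\in T$, integer if the valuations and $g$ are, such that
\[
\max_{\omega\in\Omega_T}F_g(\omega)=\max_{\omega\in\Omega_\emptyset}\Bigl\{F_g(\omega)-\sum_{s\in T}\bigl[q_s(\omega_s)-q_s(\omega_{c(s)})\bigr]\Bigr\}.
\]
\item[(B)] If $F_g$ has exactly two maximizers $\xi,\eta$ on $\Omega_T$, then any two elements of $\Delta(\xi,\eta)$ are joined by a $T$-path for $(\xi,\eta)$.
\end{description}
\end{lemma}

\begin{proof}
We use induction on $|T|$. For $T=\emptyset$, (A) is trivial. The set of maximizers is a product with one factor for each agent and each contract, so in (B) just one factor has two elements. If it belongs to a contract, $\Delta(\xi,\eta)$ is a singleton. If it belongs to an agent, any two slots in $\Delta(\xi,\eta)$ are linked by Definition \ref{def_link}.

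Assume the lemma for $T$. Let $s\notin T$, $c=c(s)$ and $T'=T\cup\{s\}$. Define
\[
A_g(\alpha,\beta)=\max\{F_g(\omega):\omega\in\Omega_T,\ \omega_s=\alpha,\ \omega_c=\beta\}.
\]
All entries are finite because $s\notin T$. The largest diagonal entry is $m_g=\max_{\Omega_{T'}}F_g$.

\medskip
\emph{Step 1: $A_g$ satisfies the hypothesis of Lemma \ref{lma_matrix}.}
Suppose $(\alpha,\beta)\Rightarrow(\gamma,\delta)$. By Lemma \ref{lma_expose} and (B) for $T$, there is a $T$-path from $s$ to $c$ for a pair of profiles in which $s$ changes by $\alpha\to\beta$ and $c$ changes by $\gamma\to\delta$.

Since $s\notin T$, the path begins with a link. Each link is followed by a tie into a contract. Unless that contract is $c$, the path leaves it by a tie to a different slot, and must then take a link. The last step is a tie into $c$ from a slot of $T$, which is therefore not $s$. Ties preserve the ordered pair of terms. So we have a sequence of links, joined through partner switches, that begins with $\alpha\to\beta$ at $s$ and ends with a partner of $\gamma\to\delta$ at $s$. Concatenating these sequences along a path of arrows from $(\alpha,\beta)$ to $(\beta,\alpha)$ would give a twisted cycle.

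\medskip
\emph{Step 2: (A) holds for $T'$.}
Take $q_s$ from Lemma \ref{lma_matrix}, and let
\[
G(\omega)=F_g(\omega)-q_s(\omega_s)+q_s(\omega_c).
\]
Then $G\le m_g$ on $\Omega_T$ and $G=F_g$ on $\Omega_{T'}$, so $\max_{\Omega_T}G=m_g$. Now apply (A) for $T$ to $G$. We also record that, for every additive $g$ and all $\alpha,\beta$,
\begin{equation}\label{eq_two}
A_g(\alpha,\beta)+A_g(\beta,\alpha)\le2m_g .
\end{equation}

\medskip
\emph{Step 3: (B) holds for $T'$.}
Let $\xi,\eta$ be the only maximizers of $F_g$ on $\Omega_{T'}$, and let $\Delta=\Delta(\xi,\eta)$. Obtain $G'$ from $G$ by subtracting the number of variables $a$ with $\omega_a\notin\{\xi_a,\eta_a\}$. The maximum of $G'$ on $\Omega_T$ is still $m_g$. Every maximizer has the form $\xi^K$, the profile equal to $\eta$ on a set $K\subseteq\Delta$ and to $\xi$ elsewhere. Let $\mathcal R$ be the family of the sets $K$ for which $\xi^K$ is a maximizer. The only maximizers with $\omega_s=\omega_c$ are $\xi$ and $\eta$. Hence
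\[
\mathcal R=\{\emptyset,\Delta\}\cup\mathcal R^+\cup\mathcal R^-,
\]
where the members of $\mathcal R^+$ contain $s$ but not $c$, and those of $\mathcal R^-$ contain $c$ but not $s$.

Suppose first that $\mathcal R^+$ or $\mathcal R^-$ is empty. Adding to $G'$ a small multiple, of the appropriate sign, of $\ind[\omega_s=\eta_s]-\ind[\omega_c=\eta_c]$ leaves $\xi$ and $\eta$ as the only maximizers on $\Omega_T$. Then (B) for $T$ applies, and a $T$-path is a $T'$-path.

Otherwise $s,c\in\Delta$. Take any $K\in\mathcal R^+$ and $K'\in\mathcal R^-$. We claim that $K'=\Delta\setminus K$. If not, some $a\in\Delta$ lies in both sets or in neither. The additive function
\[
w(\omega)=\pm\bigl(\ind[\omega_a=\eta_a]-\ind[\omega_s=\eta_s]\bigr)
\]
vanishes at $\xi$ and $\eta$, and for one choice of sign $w(\xi^K)+w(\xi^{K'})=1$. For small $\varepsilon>0$, the maximum of $G'+\varepsilon w$ on $\Omega_{T'}$ is still $m_g$. Its values at $\xi^K$ and $\xi^{K'}$ sum to $2m_g+\varepsilon$. At $(s,c)$, these two profiles take the values $(\eta_s,\xi_s)$ and $(\xi_s,\eta_s)$. This contradicts \eqref{eq_two} for the objective $G'+\varepsilon w$, and proves the claim.

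Since $K$ and $K'$ were arbitrary, $\mathcal R=\{\emptyset,K,\Delta\setminus K,\Delta\}$. Penalize every departure from $\xi$ on $\Delta\setminus K$. The only remaining maximizers on $\Omega_T$ are $\xi$ and $\xi^K$. By (B) for $T$, any two elements of $K$ are joined by a $T$-path for $(\xi,\xi^K)$. This path lies in $K$, so it is also a $T$-path for $(\xi,\eta)$. The same holds for $\Delta\setminus K$. Finally, to join $a\in K$ to $b\in\Delta\setminus K$, go from $a$ to $s$ within $K$, take the new tie from $s$ to $c$, and go from $c$ to $b$ within $\Delta\setminus K$. This is a $T'$-path.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Necessity was shown in Section \ref{Sec_exist}. For an untwisted market, apply Lemma \ref{lma_induct}(A) with $T=S$ and $g=0$. Writing $Q_c=\sum_{s\in c}q_s$, we get
\[
W=\sum_{i\in I}\max_x\Bigl\{v_i(x)-\sum_{s\in S_i}q_s(x_s)\Bigr\}+\sum_{c\in C}\max_{\alpha\in X_c}Q_c(\alpha).
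\]
In each contract $c$, choose one slot and subtract $Q_c$ from its function $q_s$. The functions now sum to zero in every contract, and the first sum has increased by at most the second. Next subtract the constant $q_s(0)$ from each $q_s$; these constants sum to zero. The result is a balanced price vector $p$ with $\Lyap(p)\le W$, integer if the valuations are. By Lemma \ref{lma_dual}, it is an equilibrium price vector.
\end{proof}

\subsection{Other proofs for Section \ref{Sec_analysis}}

\begin{proof}[Proof of Proposition \ref{prop_max}]
Consider a closed chain with $n$ links. Its $2n$ link ends are paired by $n$ contracts, and paired ends have different roles. In $\mathcal C$ no link is negative. In $\mathcal S_{\{r,r'\}}$ exactly $n$ ends have each of the two roles. So there are equally many $rr$-links and $r'r'$-links, and the number of negative links is even. In $\mathcal O_r$ at most $n$ ends have role $r$, while every link has such an end. So no link is an $rr$-link, and all are positive. By Theorem \ref{thm_main}, these domains guarantee equilibrium.

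Conversely, let $\mathcal V$ have no twisted cycle. A link between different roles is a closed chain by itself, so it is positive. If all links are positive, $\mathcal V\subseteq\mathcal C$. Otherwise there is a negative $rr$-link for some $r$. It forms a closed chain with any link that avoids the role $r$. Every such link is therefore negative, and so has the same role at both ends. If there is no such link, $\mathcal V\subseteq\mathcal O_r$.

Otherwise there is a negative $r'r'$-link with $r'\ne r$, and by the same argument every link that avoids $r'$ is negative and has equal roles. A link avoiding both $r$ and $r'$ would complete a closed chain of three negative links. Hence $\mathcal V\subseteq\mathcal S_{\{r,r'\}}$.

Each combination of two roles and a sign is the only kind of link of a two-slot valuation $\pm x_sx_t$. The sets of combinations allowed in the listed domains are pairwise incomparable, so the domains are too.
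\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_stable}]
We write $Y_i$ for agent $i$'s contracts in $Y$, and $t_i(B)$ for her total payment on a set $B$ under transfers $t$.

(i) Let $(Y,p)$ be a competitive equilibrium. Its outcome is individually rational. Suppose $Z$ blocks with transfers $t'$. For each agent $i$ with $Z_i\ne\emptyset$ there is $B\subseteq Y_i$ such that
\[
v_i(B\cup Z_i)-p_i(B)-t'_i(Z_i)>v_i(Y_i)-p_i(Y_i)\ge v_i(B\cup Z_i)-p_i(B)-p_i(Z_i).
\]
So $p_i(Z_i)>t'_i(Z_i)$ for all these agents. This is impossible, since both sides sum to zero.

Now let $Y$ be the unique efficient allocation. Charge every agent $\varepsilon$ for each slot in which her bundle agrees with $Y$. This change is additive, and for small $\varepsilon>0$ it keeps $Y$ efficient. At equilibrium prices of the changed market, $Y_i$ is the only bundle that $i$ demands in the original market. For a weak block, the first inequality above becomes weak but the second becomes strict, and the contradiction remains.

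(ii) Take the ring market of Section \ref{Sec_exist}. It was built from three copies of a twisted cycle, so at least three ring agents carry negative links. Suppose $(Y,t)$ is stable. For sets $Z_i$ of unsigned contracts, define the residual valuations
\[
\tilde v_i(Z_i)=\max_{B\subseteq Y_i}\{v_i(B\cup Z_i)-t_i(B)\}.
\]
Individual rationality gives $\tilde v_i(\emptyset)=v_i(Y_i)-t_i(Y_i)$.

Call $Z\subseteq C\setminus Y$ \emph{open} if it omits a ring contract. The graph joining agents to their contracts in an open set is a forest. A twisted cycle of a market is a closed walk in this graph that never leaves a vertex by the edge just used, so any market on an open set is untwisted. We claim that
\begin{equation}\label{eq_open}
\sum_i\tilde v_i(Z_i)\le\sum_i\tilde v_i(\emptyset)\qquad\text{for every open }Z.
\end{equation}
Otherwise take a minimal violating $Z$. It is the unique efficient allocation of the residual market on $Z$. By the perturbation in (i), there are balanced prices at which each agent strictly prefers $Z_i$ to its proper subsets. Then $Z$ blocks, which proves the claim.

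Suppose $Y$ contains a ring contract. Then $C\setminus Y$ is open. By \eqref{eq_open} and Theorem \ref{thm_main}, the residual market on $C\setminus Y$ has an equilibrium in which nothing is signed. Its prices, together with $t$, support $Y$ as an equilibrium of the ring market. But the ring market has none.

Suppose instead that $Y$ contains no ring contract. A ring agent with a positive link can attain her maximum value with both of her ring contracts or with neither. One with a negative link can attain it with either one alone, but not with neither. Choose two agents with negative links who are separated along the ring only by agents with positive links. Sign exactly the ring contracts on that arc, and let each ring agent choose her other contracts optimally. The resulting allocation $Y'$ has higher welfare than $Y$: the two chosen agents gain and nobody loses. The set $Z=Y'\setminus Y$ is open. Since the transfers on $Y\cap Y'$ sum to zero,
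\[
\sum_i\tilde v_i(Z_i)\ge\sum_iv_i(Y'_i)>\sum_iv_i(Y_i)=\sum_i\tilde v_i(\emptyset),
\]
contradicting \eqref{eq_open}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_income}]
Let $W(u)$ be the maximal welfare under the Hicksian valuations at $u$. Let $E(u)$ be the set of $e\in\mathbb R^I$ such that $\sum_ie_i\le W(u)$ and, for some balanced $p$,
\[
e_i\ge h_i(x;u_i)-p(x)\qquad\text{for all }i\text{ and }x.
\]
By Lemma \ref{lma_dual}, $E(u)$ is the set of equilibrium payoff vectors of that market. It is nonempty by Theorem \ref{thm_main}, and it is convex. Its members satisfy $e_i\ge h_i(0;u_i)$ and $\sum_ie_i=W(u)$, so $E$ is bounded on bounded sets. Its graph is closed, because the admissible triples $(e,h,W)$ form a projection of a polyhedron, and $h$ and $W$ are continuous in $u$.

Let $\underline u_i=U_i(0,0)$. Choose $\bar u_i>\underline u_i$ so large that
\[
\max_xh_i(x;\bar u_i)+\sum_{j\ne i}\max_xh_j(x;\underline u_j)<0 .
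\]
Let $\pi$ be the projection onto the box $\prod_i[\underline u_i,\bar u_i]$. Kakutani's theorem, applied to $(u,e)\mapsto\{\pi(u+e)\}\times E(u)$ on this box times a large cube, gives $u=\pi(u+e)$ with $e\in E(u)$.

If $e_i<0$, then $u_i=\underline u_i$, where $e_i\ge h_i(0;\underline u_i)=0$. So $e\ge0$. If $e_i>0$, then $u_i=\bar u_i$, where $e_i\le W(u)<0$. So $e=0$. In the corresponding Hicksian equilibrium $(z,p)$ we thus have $h_i(x;u_i)\le p(x)$, with equality at $z^i$. Equivalently, $U_i(x,-p(x))\le u_i$, with equality at $z^i$.
\end{proof}

\subsection{Proof of Lemma \ref{lma_unit}}

Subtracting $p$ from the valuations, we may assume $p=0$. Put $b_s=1$ for $s\in J$ and $b_s=0$ otherwise.

Form a new market by inserting a broker at each slot $s$. She has two slots $s'$ and $s''$ and the valuation $-b_s|x_{s'}-x_{s''}|$. The slot $s'$ replaces $s$ in $c(s)$, and $\{s,s''\}$ is a new bilateral contract. Brokers have only positive links. Deleting them from a closed chain of the new market leaves a closed chain of the old one, with the same number of negative links. So the new market is untwisted.

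Let $q_s$, $-q_s$ and $q'_s$ be the prices of $s$, $s''$ and $s'$, where $\sum_{s\in c}q'_s=0$ for each old contract $c$. The new Lyapunov function is
\[
\Lyap'(q,q')=\sum_iV_i(q)+\sum_{s\in S}B_s,\qquad B_s=\max\{0,\ q_s-q'_s,\ -b_s-q'_s,\ q_s-b_s\}.
\]
If $d$ is corrective with support in $J$, then $\Lyap'(\varepsilon d,\varepsilon d)=\Lyap(\varepsilon d)<\Lyap(0)$ for small $\varepsilon>0$. By Theorem \ref{thm_main} and Lemma \ref{lma_dual}, $\Lyap'$ has an integer minimizer $(q,q')$, and so $\Lyap'(q,q')\le\Lyap(0)-1$.

Let $\hat d_s$ be the point of $[-b_s,b_s]$ nearest to $q_s$, and write $y^+=\max\{y,0\}$. Then $V_i(\hat d)\le V_i(q)+\sum_{s\in S_i}(q_s-b_s)^+$. Moreover,
\[
(q_s-b_s)^+\le B_s\qquad\text{and}\qquad(q_s-b_s)^++\hat d_s=\max\{q_s,-b_s\}\le B_s+q'_s .
\]
Summing each inequality over $s\in c$ gives
\[
\sum_{s\in c}(q_s-b_s)^++\Bigl(\sum_{s\in c}\hat d_s\Bigr)^+\le\sum_{s\in c}B_s .
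\]
Therefore
\begin{equation}\label{eq_relax}
\sum_iV_i(\hat d)+\sum_{c\in C}\Bigl(\sum_{s\in c}\hat d_s\Bigr)^+\le\Lyap'(q,q')\le\Lyap(0)-1 .
\end{equation}

It remains to balance $\hat d$. If its sum over a contract is positive, change one of its entries there from $1$ to $0$. The first sum in \eqref{eq_relax} rises by at most one, and the second falls by one. If its sum over a contract is negative, change one of its entries there from $-1$ to $0$. The first sum does not rise, and the second is unchanged. Repeating these steps gives a balanced $d^*\in\{-1,0,1\}^S$ with support in $J$ and $\Lyap(d^*)\le\Lyap(0)-1$. \qed

\end{document}
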